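\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\s}{{\mathbb{S}}}
\newcommand{\cc}{{\mathbb{C}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\nn}{{\mathbb{N}}}
\newcommand{\dd}{{\mathbb{D}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\Ov}{{\mathcal{C}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Arg}{Arg}

\title{\bf Optimal spherical expansions\\ for slice regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Stoppato proved that a slice regular function on a symmetric slice domain expands into a spherical series in every Cassini ball contained in the domain, with coefficients satisfying $|A_n|\le C R^{-n}\sup|f|$. We give both statements their optimal form. First, we compute the best constant for each index $n$ and each Cassini ball. The best universal constant is $\sqrt2$, to be compared with the known value $2.849\ldots$ Second, we remove all hypotheses on the domain. For each point of an arbitrary quaternionic domain, we determine the largest Cassini ball in which the expansions of all symmetrically analytic functions converge, and the largest open set in which they all represent their functions. A single function is extremal at every point. As an application, we characterize the domains from which all such functions extend to the symmetric completion.
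\end{abstract}

\section{Introduction}

Let $\hh$ be the algebra of quaternions, with standard basis $1,i,j,k$ and Euclidean scalar product $\langle\cdot,\cdot\rangle$. Each element $I$ of the sphere $\s=\{q\in\hh: q^2=-1\}$ generates a complex plane $L_I=\rr+I\rr$, and these planes cover $\hh$. By a \emph{domain} we mean a nonempty connected open set in the Euclidean topology. The following notion is due to Gentili and Struppa \cite{GStr}.

\begin{definition}
A function $f:\Omega\to\hh$ on a domain $\Omega\subseteq\hh$ is \emph{(slice) regular} if, for each $I\in\s$, its restriction to $\Omega\cap L_I$ is $C^1$ and satisfies $(\partial_x+I\partial_y)f(x+Iy)=0$.
\end{definition}

Given $q_0=x_0+Iy_0$, always with $x_0\in\rr$, $y_0\ge0$ and $I\in\s$, let
$$\Delta(q)=(q-x_0)^2+y_0^2,\qquad P_{2m}(q)=\Delta(q)^m,\qquad P_{2m+1}(q)=\Delta(q)^m(q-q_0).$$
A \emph{spherical series} centered at $q_0$ is a series $\sum_{n\in\nn}P_n(q)A_n$ with $A_n\in\hh$. Its \emph{radius} is $1/\limsup|A_n|^{1/n}$. A series of radius $R\in(0,+\infty]$ converges in the \emph{Cassini ball}
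$$U(q_0,R)=\{q\in\hh:|\Delta(q)|<R^2\}.$$
A domain is a \emph{slice domain} if it meets $\rr$ and has connected intersection with each $L_I$. It is \emph{symmetric} if it is a union of sets $x+y\s$. Stoppato introduced spherical series in \cite{St} and proved the next result.

\begin{theorem}[Stoppato]\label{old}
If $f$ is regular on a symmetric slice domain $\Omega$ and $U=U(q_0,R)\subseteq\Omega$, then $f(q)=\sum_{n\in\nn}P_n(q)A_n$ in $U$ for suitable $A_n\in\hh$. If $R$ is finite and $\overline U\subset\Omega$, then
$$|A_n|\le C\,\frac{\max_{\partial U}|f|}{R^n},\qquad C=\frac{\mathrm{length}(\partial U\cap L_I)}{2\pi\big(\sqrt{R^2+y_0^2}-y_0\big)}.$$
\end{theorem}

Ghiloni and Perotti extended the theorem to symmetric domains in real alternative $^*$-algebras. They also made the estimate uniform, showing in \cite[Lemma 5.1]{GP2} that the supremum of $C$ over all Cassini balls is
$$\Theta=\frac{1+\sqrt2}{2}\,\frac{\Gamma(1/4)^2}{\pi^{3/2}}=2.849\ldots$$

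Without symmetry the situation is more delicate. Dou and Ren \cite{DR} found a regular function on a slice domain that does not extend to any symmetric domain (see also \cite{DRS}). Gentili and Stoppato \cite[Theorem 12.1]{GS2} proved that spherical expansions still exist locally on all slice domains. Ghiloni and Stoppato \cite{GhS} then developed the theory on \emph{speared} domains, those $\Omega$ such that every component of every $\Omega\cap L_I$ meets $\rr$.

Two questions are thus natural: what is the best constant in the estimate, and how far does the expansion reach on a general domain? This paper answers both.

Section \ref{secstem} relates spherical series to stem functions. In section \ref{secextremal} we solve a class of extremal problems in the unit disk. We apply the solution in section \ref{seccauchy}, where we compute the best constant for every $n$, $R$ and $y_0$ (theorem \ref{exact}) and deduce what follows.

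\begin{theorem}\label{mainA}
Let $0<R<+\infty$ and let $f(q)=\sum_{n\in\nn}P_n(q)A_n$ in $U=U(q_0,R)$. Then
\begin{equation}\label{cauchy}
|A_n|\le\Lambda\,\frac{\sup_{U\cap L_I}|f|}{R^n}\le\sqrt2\;\frac{\sup_{U}|f|}{R^n}
\end{equation}
for all $n\in\nn$, where
\begin{equation}\label{Lambda}
\Lambda=\frac2\pi\int_0^{\pi/2}\sqrt{\frac12+\frac1{2\sqrt{1-\kappa^2\sin^2\theta}}}\;d\theta,\qquad\kappa=\frac{2Ry_0}{R^2+y_0^2}.
\end{equation}
For each Cassini ball, $\Lambda$ is the least constant such that $R^n|A_n|\le\Lambda\sup_U|f|$ for all $n$ and all $f$. It equals $\sqrt2$ if and only if $R=y_0$.
\end{theorem}

In section \ref{secanalytic} we turn to an arbitrary domain $\Omega$, keeping the terminology of \cite{St}.

\begin{definition}
A function $f:\Omega\to\hh$ is \emph{symmetrically analytic} if, near each $q_0\in\Omega$, it is the sum of a spherical series of positive radius centered at $q_0$. The set of such functions is denoted by $\A(\Omega)$.
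\end{definition}

On speared domains, and in particular on all slice domains, $\A(\Omega)$ is the set of all regular functions (proposition \ref{speared}). We attach a Riemann surface to $\Omega$ by two gluing rules which do not involve functions. From it we read off, for each $q_0\in\Omega$, a number $\rho(q_0)\in(0,+\infty]$ and a union $V(q_0)$ of components of $\Omega\cap U(q_0,\rho(q_0))$, with $q_0\in V(q_0)$. The proof of the next result is completed in section \ref{secradius}.

\begin{theorem}\label{mainB}
Let $\Omega$ be any domain in $\hh$.
\begin{enumerate}
\item For all $f\in\A(\Omega)$ and $q_0\in\Omega$, the spherical series of $f$ at $q_0$ has radius at least $\rho(q_0)$ and converges to $f$ in $V(q_0)$.
\item There exists $f\in\A(\Omega)$ such that, for every $q_0\in\Omega$, this series has radius exactly $\rho(q_0)$ and $V(q_0)$ is the largest open subset of $\Omega$ where it converges to $f$.
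\end{enumerate}
\end{theorem}

In particular, the inclusion $U\subseteq\Omega$ of theorem \ref{old} needs only be checked on one half-plane (corollary \ref{half}). Finally, section \ref{secextension} gives a necessary and sufficient condition for extension to the symmetric completion.

\section{Spherical series and stem functions}\label{secstem}

We begin by recalling the formalism of \cite{GP1}. Let $\cc=\rr+\iota\rr$ and $\hh_\cc=\hh+\iota\hh$, where $\iota^2=-1$ and $\iota$ commutes with $\hh$. For $\alpha,\beta\in\hh$ and $J\in\s$, let
$$\overline{\alpha+\iota\beta}=\alpha-\iota\beta,\qquad\phi_J(\alpha+\iota\beta)=\alpha+J\beta.$$
For $z\in\cc$ we write $z_J=\phi_J(z)$. Then $\phi_J(zZ)=z_J\phi_J(Z)$ and $\phi_{-J}(\overline Z)=\phi_J(Z)$ for all $Z\in\hh_\cc$. We will often use the following fact, which underlies the extension formula of \cite{CGSS}.

\begin{remark}\label{two}
If $J\ne K$, then $J-K$ is invertible, so that $(\phi_J,\phi_K):\hh_\cc\to\hh^2$ is a real linear bijection. It turns multiplication by $\iota$ into left multiplication by $(J,K)$.
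\end{remark}

A \emph{stem function} will be a holomorphic map $G$ from a conjugation-invariant open subset of $\cc$ to $\hh_\cc$ with $G(\bar z)=\overline{G(z)}$. It \emph{induces} the regular function $z_J\mapsto\phi_J(G(z))$. Set $z_0=x_0+\iota y_0$ and
$$D(q_0,R)=\{z\in\cc:|\Delta(z)|<R^2\}.$$
By the minimum modulus principle, each component of $D(q_0,R)$ contains $z_0$ or $\bar z_0$. The next lemma is essentially contained in \cite{St,GP2}.

\begin{lemma}\label{stem}
A function on $U(q_0,R)$ is the sum of a spherical series of radius at least $R$ centered at $q_0$ if and only if it is induced by a stem function on $D(q_0,R)$. The convergence is absolute and locally uniform. The stem function and the coefficients are determined by the values of the function near $q_0$. A series of radius exactly $R$ diverges on a dense subset of $\hh\setminus U(q_0,R)$.
\end{lemma}

\begin{proof}
Given a series of radius at least $R$, set $O_m=A_{2m+1}$ and $E_m=A_{2m}-Iy_0A_{2m+1}$. The power series $E(\zeta)=\sum\zeta^mE_m$ and $O(\zeta)=\sum\zeta^mO_m$ converge for $|\zeta|<R^2$. The spherical series converges as stated, by the root test, and its sum is induced by
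\begin{equation}\label{evenodd}
G(z)=E(\Delta(z))+(z-x_0)O(\Delta(z)).
\end{equation}
Conversely, let $G$ be a stem function on $D(q_0,R)$. Splitting it into its even and odd parts in $z-x_0$, we can write it in the form \eqref{evenodd} for unique holomorphic $E,O$ on $\{|\zeta|<R^2\}$. By uniqueness, $E$ and $O$ are stem functions, so their Taylor coefficients lie in $\hh$, and we can solve for the $A_n$.

By remark \ref{two}, the values of the induced function near $q_0$ determine $G$ near $z_0$, hence near $\bar z_0$, hence everywhere. Thus they determine $E$, $O$ and the $A_n$. Finally, if the radius is $R$, the terms of the series are unbounded wherever $|\Delta(q)|>R^2$. Such points are dense in $\hh\setminus U(q_0,R)$ by the maximum modulus principle.
\end{proof}

\section{An extremal problem in the disk}\label{secextremal}

Let $\dd$ be the unit disk of $\cc$, let $d\mathfrak m$ be normalized arc length on $\partial\dd$ and let $H^1,H^2$ be the Hardy spaces. Let $\mathcal B$ be the set of holomorphic $u:\dd\to\cc$ with $|u|\le1$. The symbol $\Res$ denotes the sum of all the residues of a function in the open set under consideration.

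Given $\alpha_0,\ldots,\alpha_N\in(-1,1)$, let
\begin{equation}\label{TM}
b_\alpha(w)=\frac{w-\alpha}{1-\alpha w},\qquad B=\prod_{l=0}^Nb_{\alpha_l},\qquad e_l(w)=\frac{\sqrt{1-\alpha_l^2}}{1-\alpha_lw}\prod_{n<l}b_{\alpha_n}(w).
\end{equation}
We recall that $e_0,\ldots,e_N$ is an orthonormal basis of $H^2\ominus BH^2$. This space consists of the functions $T(w)/\prod_l(1-\alpha_lw)$ with $T$ a polynomial of degree at most $N$, and its reproducing kernel is $k_w(v)=(1-\overline{B(w)}B(v))/(1-\bar wv)$.

We wish to maximize $|\Res(uh/B)|$ over $u\in\mathcal B$. The classical method, due to Landau \cite{La} for $B(w)=w^{N+1}$ (see also \cite[Chapter 8]{Du}), replaces $h$ by the square of a truncation of $\sqrt h$. It gives the exact maximum when the truncation has no zeros in $\dd$. We will show that the following condition guarantees this for all $B$ as above.

\begin{definition}
Let $h$ be holomorphic and without zeros in $\cc\setminus\{x\in\rr:|x|\ge1\}$, positive on $(-1,1)$, and of class $H^1$ in $\dd$. Take the branch of $\arg h$ that vanishes on $(-1,1)$. We call $h$ \emph{admissible} if $\arg h$ is bounded in the upper half-plane and if, for all but finitely many real $x$ with $|x|>1$, it has a limit from above at $x$, which lies in $[0,2\pi]$ for $x>1$ and in $[-2\pi,0]$ for $x<-1$.
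\end{definition}

\begin{lemma}\label{markov}
Let $h$ be admissible and let $\omega=\sqrt h$, with $\omega(0)>0$. There is a finite positive measure $\mu\neq0$ on $[-1,1]$ such that
$$\omega(w)=\int\frac{d\mu(x)}{1-xw}.$$
\end{lemma}

\begin{proof}
The function $\arg(w\,\omega(w))=\Arg w+\frac12\arg h(w)$ is bounded and harmonic in the upper half-plane. Its boundary values lie in $[0,\pi]$, with finitely many exceptions. By Lindel\"of's maximum principle, all its values lie in $[0,\pi]$. By reflection, $\Phi(v)=-v^{-1}\omega(v^{-1})$ has nonnegative imaginary part in the upper half-plane. Moreover, $-v\Phi(v)\to\omega(0)$ as $v\to\infty$. By Nevanlinna's theorem \cite[Chapter 3]{Ak}, these two properties imply that $\Phi(v)=\int(x-v)^{-1}d\mu(x)$ for a positive measure $\mu$ on $\rr$ of mass $\omega(0)$. Since $\Phi$ is holomorphic and real on $\rr\setminus[-1,1]$, the Stieltjes inversion formula shows that $\mu$ is supported in $[-1,1]$.
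\end{proof}

\begin{proposition}\label{landau}
If $h$ is admissible and $B,e_l$ are as in \eqref{TM}, then
$$\max_{u\in\mathcal B}\left|\Res\frac{uh}{B}\right|=\sum_{l=0}^N\big|\langle\sqrt h,e_l\rangle_{H^2}\big|^2,$$
and the maximum is attained by a finite Blaschke product.
\end{proposition}

\begin{proof}
Let $g$ be the orthogonal projection of $\omega=\sqrt h$ onto $H^2\ominus BH^2$, so that the right-hand side is $\|g\|_2^2$. Since $B$ divides $h-g^2=(\omega-g)(\omega+g)$,
\begin{equation}\label{res}
\Res\frac{uh}B=\Res\frac{ug^2}B=\int_{\partial\dd}\frac{u\,g^2\,w}{B}\,d\mathfrak m(w).
\end{equation}
For $u\in\mathcal B$, this has modulus at most $\|g\|_2^2$.

We claim that $g$ has no zeros in $\dd$. The Taylor coefficients of $\omega$ are the moments of the measure $\mu$ of lemma \ref{markov}. Hence, for $w\in\dd$,
$$g(w)=\langle\omega,k_w\rangle_{H^2}=\int\overline{k_w(x)}\,d\mu(x)=\omega(w)-B(w)\int\frac{B(x)\,d\mu(x)}{1-xw}.$$
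The expression $\mathrm{Re}\,[(1-xw)(1-x'\bar w)]$ is affine in each of $x,x'$. At the corners of $[-1,1]^2$ it takes the positive values $|1\pm w|^2$ and $1-|w|^2$. It is therefore positive on the whole square, and so is
$$\chi(x,x')=\mathrm{Re}\,\frac1{(1-xw)(1-x'\bar w)}.$$
As $-1\le B\le1$ on $[-1,1]$, we obtain
$$\left|\int\frac{B(x)\,d\mu(x)}{1-xw}\right|^2=\iint B(x)B(x')\,\chi\,d\mu\,d\mu\le\iint\chi\,d\mu\,d\mu=|\omega(w)|^2,$$
and the last term is positive. Thus $|g(w)|\ge(1-|B(w)|)\,|\omega(w)|>0$, as claimed.

Write $g=T/\prod_l(1-\alpha_lw)$. The polynomial $T$ has real coefficients, degree at most $N$ and no zeros in $\dd$. Hence $u(w)=w^NT(1/w)/T(w)$ is rational, holomorphic in $\dd$ and unimodular on $\partial\dd$: it is a finite Blaschke product. On $\partial\dd$,
$$\frac{u\,g^2\,w}B=\frac{w^{N+1}|T|^2}{\prod_l(1-\alpha_lw)(w-\alpha_l)}=|g|^2,$$
so that \eqref{res} equals $\|g\|_2^2$ for this $u$.
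\end{proof}

\section{Optimal Cauchy estimates}\label{seccauchy}

Fix $q_0$ and a finite $R>0$, and let
$$a=\frac{y_0}R,\qquad\Ov_a=\{s\in\cc:|s^2-a^2|<1\},\qquad N_n(s)=\prod_{l=0}^{n-1}\big(s-(-1)^la\big).$$
For a holomorphic $u:\Ov_a\to\cc$, set $c_n(u)=\Res(u/N_{n+1})$. Since $c_n(N_l)=\delta_{nl}$, this is the $n$th coefficient in any locally uniformly convergent expansion of $u$ in the $N_l$. Define
$$M_n(a)=\sup\{|c_n(u)|:\ |u|\le1\text{ in }\Ov_a\}.$$

\begin{lemma}\label{reduction}
If $f=\sum P_nA_n$ in $U=U(q_0,R)$, then
$$R^n|A_n|\le M_n(a)\sup_{U\cap L_I}|f|.$$
The constant $M_n(a)$ cannot be lowered, even if the supremum is taken over $U$.
\end{lemma}

\begin{proof}
Identify $L_I$ with $\cc$. The map $s\mapsto x_0+IRs$ sends $\Ov_a$ onto $U\cap L_I$, and $P_n(x_0+IRs)=(IR)^nN_n(s)$. Choose a unit quaternion $v$ with $A_nv\in\rr$, and let $u(s)$ be the orthogonal projection of $f(x_0+IRs)v$ onto $L_I$. The projection is left $L_I$-linear, so $u$ is holomorphic and $c_n(u)=(IR)^nA_nv$. The inequality follows.

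Conversely, let $u$ be holomorphic with $|u|\le1$ in $\Ov_a$, and set $\tilde u(x_0+IRs)=u(s)$. By remark \ref{two}, the equations $\phi_{\pm I}(G(z))=\tilde u(z_{\pm I})$ define a stem function $G$ on $D(q_0,R)$. By lemma \ref{stem}, the induced function $f$ is the sum of a spherical series in $U$, and $R^n|A_n|=|c_n(u)|$. We have $G(z)=\alpha+\iota\beta$ with $\alpha,\beta\in L_I$, whence
$$|f(z_J)|^2=|\alpha|^2+|\beta|^2+2\langle J,I\rangle\langle\alpha,I\beta\rangle$$
(this is the convex combination identity of \cite{RW}). The maximum over $J$ is attained at $I$ or $-I$. Therefore $|f|\le1$ in $U$.
\end{proof}

For $a=0$ we have $M_n(0)=1$, by the classical Cauchy estimates. To describe the other cases, define real numbers $\lambda_l,\nu_l$ by
\begin{align*}
\sum_{l\in\nn}\lambda_l\zeta^l&=\sqrt{\frac{(1-\zeta)^{-1/2}+1}2}=1+\frac18\zeta+\frac{11}{128}\zeta^2+\ldots,\\
\sum_{l\in\nn}\nu_l\zeta^l&=\sqrt{\frac{(1-\zeta)^{-1/2}-1}{2\zeta}}=\frac12+\frac3{16}\zeta+\ldots
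\end{align*}
For $0<a<1$ set, with principal branches,
$$S(w)=\frac{\sqrt{1-a^4}\;w}{(1-aw)^{1/2}(1+aw)^{1/2}},\qquad h_a(w)=\frac{\sqrt{1-a^4}}{(1-aw)^{3/2}(1+aw)^{1/2}}\cdot\frac{S(w)+a}{w+a}.$$

\begin{theorem}\label{exact}
Let $a>0$ and $t=\min(a^2,a^{-2})$. For all $m\in\nn$,
\begin{align}
M_{2m+1}(a)&=\frac1{\max(1,a)}\sum_{l=0}^m\binom{-1/4}{l}^2t^{2l},\label{odd}\\
M_{2m}(a)&=\sum_{l=0}^m\lambda_l^2\,t^{2l}+\sum_{l=0}^{m-1}\nu_l^2\,t^{2l+1}&&\text{if }a\ge1,\label{even1}\\
M_{2m}(a)&=\sum_{l=0}^{2m}\big|\langle\sqrt{h_a},e_l\rangle_{H^2}\big|^2&&\text{if }a<1,\label{even2}
\end{align}
where the $e_l$ are given by \eqref{TM} with $\alpha_l=(-1)^la$. All these suprema are attained.
\end{theorem}

\begin{proof}
The map $s\mapsto\zeta=a^2-s^2$ sends $\Ov_a$ onto $\dd$. Splitting $u$ into even and odd parts, we get
$$u(s)=E(\zeta)+sO(\zeta)=[E(\zeta)+aO(\zeta)]+(s-a)O(\zeta)$$
with $E,O$ holomorphic in $\dd$. Since $\zeta^m=(-1)^mN_{2m}(s)$,
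\begin{equation}\label{coeff}
|c_{2m}(u)|=\left|\Res\frac{E+aO}{\zeta^{m+1}}\right|,\qquad|c_{2m+1}(u)|=\left|\Res\frac O{\zeta^{m+1}}\right|.
\end{equation}
Consider the functions
$$\gamma(\zeta)=(1-t\zeta)^{-1/2},\qquad h_+=\frac{\gamma+1}2,\qquad h_-=\frac{\gamma-1}{2\zeta}=\frac{t\gamma^2}{2(\gamma+1)}.$$
As $\mathrm{Re}\,\gamma>0$ off $[1/t,+\infty)$, all three have no zeros and bounded argument there. They are positive on $(-\infty,1/t)$, and they belong to $H^1$ because $\gamma$ does and $|h_-|\le|\gamma|$. On $(1/t,+\infty)$, the limits from above of their arguments are $\pi/2$, $\theta$ and $\pi-\theta$, where $\theta=\Arg(\gamma+1)\in(0,\pi/2)$. Hence they are admissible.

\emph{Odd indices.} Replacing $u$ by its odd part, we may assume $E=0$. The constraint on $u$ becomes $|a^2-\zeta|\,|O(\zeta)|^2\le1$ in $\dd$. If $a\ge1$, then $a^2-\zeta=a^2(1-t\zeta)$. If $a<1$, then $a^2-\zeta=-b_t(\zeta)(1-t\zeta)$, and the Blaschke factor can be dropped by the maximum principle. In both cases, the constraint means that $O=v\gamma/\max(1,a)$ for some $v\in\mathcal B$. Proposition \ref{landau}, with $h=\gamma$ and $B=\zeta^{m+1}$, yields \eqref{odd}.

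\emph{Even indices, $a\ge1$.} The set $\Ov_a$ has two components, which are the biholomorphic images of $\dd$ under $s=\pm a/\gamma(\zeta)$. Thus $u$ corresponds to an arbitrary pair of functions $u_\pm=E\pm aO/\gamma$ in $\mathcal B$, and
$$E+aO=u_+h_+-\zeta\,u_-h_-.$$
The functions $u_+$ and $u_-$ can be rotated independently. By \eqref{coeff},
$$M_{2m}(a)=\max_{u_+\in\mathcal B}\left|\Res\frac{u_+h_+}{\zeta^{m+1}}\right|+\max_{u_-\in\mathcal B}\left|\Res\frac{u_-h_-}{\zeta^m}\right|,$$
where the second term vanishes if $m=0$. The Taylor coefficients of $\sqrt{h_+}$ and $\sqrt{h_-}$ are $\lambda_lt^l$ and $\nu_lt^{l+1/2}$, so proposition \ref{landau} yields \eqref{even1}.

\emph{Even indices, $a<1$.} A computation gives
$$S^2-a^2=b_ab_{-a},\qquad S(\pm a)=\pm a,\qquad S'(w)=\sqrt{1-a^4}\,(1-a^2w^2)^{-3/2}.$$
The map $S:\dd\to\Ov_a$ is biholomorphic, with inverse $s\mapsto s\,[1+a^2(s^2-a^2)]^{-1/2}$. Moreover, $h_a=S'\,(S+a)/b_{-a}$. Changing variables in the residues, we get
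$$c_{2m}(u)=\Res\frac{u(s)(s+a)}{(s^2-a^2)^{m+1}}=\Res\frac{(u\circ S)\,h_a}{b_a^{m+1}\,b_{-a}^m}.$$
Thus \eqref{even2} follows from proposition \ref{landau}, provided $h_a$ is admissible.

The function $S$ is holomorphic off the real rays $|x|\ge1/a$, and $S'>0$ on $(-1/a,1/a)$. The identity $w^2(1-a^4+a^2S^2)=S^2$ shows that $S(w)$ is real only if $w$ is. Hence $S$ maps each of the upper and lower half-planes into itself. It follows that $h_a$ is holomorphic and without zeros off the two rays, and positive on $(-1/a,1/a)$. In the upper half-plane,
$$\arg h_a=-\tfrac32\Arg(1-aw)-\tfrac12\Arg(1+aw)+\Arg(S+a)-\Arg(w+a),$$
which is bounded. For real $x$ with $|x|>1/a$ we have $S^2<0$, so the limit of $S$ from above lies on the positive imaginary axis, and $\Arg(S+a)$ tends to some $\theta\in(0,\pi/2)$. The limit of $\arg h_a$ is then $\theta+3\pi/2\in[0,2\pi]$ for $x>1/a$, and $\theta-3\pi/2\in[-2\pi,0]$ for $x<-1/a$. Therefore $h_a$ is admissible.
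\end{proof}

For instance, $M_2(1)=81/64$. Letting the index tend to infinity, we obtain the uniform estimate.

\begin{proof}[Proof of theorem \ref{mainA}]
By lemma \ref{reduction}, we need to compute $\sup_nM_n(a)$. If $a=0$, it equals $1=\Lambda$. Let $a>0$. By theorem \ref{exact} and Parseval's identity, $M_{2m}(a)$ increases to $\|h_+\|_1+\|h_-\|_1$ if $a\ge1$, and to $\|h_a\|_1$ if $a<1$. Here we use that the $e_l$ are complete: a function orthogonal to all of them vanishes to infinite order at $a$. In both cases the limit equals
\begin{equation}\label{limit}
\int_{\partial\dd}\frac{|s+a|+|s-a|}{2|s|}\,d\mathfrak m(\zeta),\qquad s^2=a^2-\zeta.
\end{equation}
For $a\ge1$, this follows from $\gamma=\pm a/s$. For $a<1$, we have $\|h_a\|_1=\frac1{2\pi}\int_{\partial\Ov_a}|s+a|\,|ds|$, each $\zeta\in\partial\dd$ has two preimages $\pm s$, and $|ds|=|d\zeta|/(2|s|)$.

On $\partial\dd$ we have $|s|=\max(1,a)/|\gamma|$ and $|s+a|\,|s-a|=1$, so that $|s+a|+|s-a|\ge2$. By \eqref{odd}, $M_{2m+1}(a)\le\int|s|^{-1}d\mathfrak m$, which does not exceed \eqref{limit}. Hence \eqref{limit} equals $\sup_nM_n(a)$.

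For $\zeta=-e^{2\iota\theta}$ and $\kappa=2a/(1+a^2)$,
$$(|s+a|+|s-a|)^2=2\,(|s|^2+a^2+1),\qquad|s|^2=(1+a^2)\sqrt{1-\kappa^2\sin^2\theta}.$$
This turns \eqref{limit} into \eqref{Lambda}. Finally, $\Lambda$ is strictly increasing in $\kappa\in[0,1]$, and $\kappa=1$ exactly when $R=y_0$. In that case
$$\Lambda=\frac2\pi\int_0^{\pi/2}\frac{\cos(\theta/2)}{\sqrt{\cos\theta}}\,d\theta=\frac{2\sqrt2}\pi\Big[\arcsin\Big(\sqrt2\sin\frac\theta2\Big)\Big]_0^{\pi/2}=\sqrt2.$$
\end{proof}

\begin{remark}
The constants remain optimal for polynomials, hence in the setting of theorem \ref{old}. Indeed, the extremal functions $u$ come from finite Blaschke products. They are continuous on $\overline{\Ov_a}$, except possibly at $s=0$ when $a=1$; in that case we multiply them by $(s^2/2)^\varepsilon$, with $\varepsilon>0$ small. Since $\cc\setminus\overline{\Ov_a}$ is connected, Mergelyan's theorem provides uniform polynomial approximations.
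\end{remark}

\section{Analyticity on arbitrary domains}\label{secanalytic}

From now on, $\Omega$ is any domain in $\hh$. The construction below has some close precedents. Envelopes of slice regularity were defined by continuation of functions in \cite{DR}. An equivalence relation that forces local extensions to agree was introduced for speared domains in \cite{GhS}. A Riemann domain over $\cc$ was attached to each $2$-path-symmetric set in \cite{DJRS}, in order to prove a Cartan--Thullen theorem. We need a version which applies to every domain and makes exactly those identifications that all functions respect.

Let $\widehat\Omega=\{(z,J)\in\cc\times\s:z_J\in\Omega\}$. A \emph{box} is a product $W\times Y\subseteq\widehat\Omega$, where $W$ is an open disk and $Y$ is a nonempty connected open subset of $\s$.

\begin{definition}
Let $\sim$ be the smallest equivalence relation on $\widehat\Omega$ such that:
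\begin{itemize}
\item[(R1)] $(z,J)\sim(z,K)$ whenever $J,K$ lie in the same component of $\{L\in\s:z_L\in\Omega\}$;
\item[(R2)] if $(z,J)\sim(z,K)$ and the segment $[z,w]$ satisfies $[z,w]\times\{J,K\}\subset\widehat\Omega$, then $(w,J)\sim(w,K)$.
\end{itemize}
Let $X=\widehat\Omega/\!\sim$, with the quotient topology, and denote classes by $[z,J]$. We set $p[z,J]=z$ and $\sigma[z,J]=[\bar z,-J]$.
\end{definition}

The map $p$ is well defined because equality of first coordinates obeys (R1) and (R2). The involution $\sigma$ is well defined because $(z,J)\mapsto(\bar z,-J)$ preserves both rules. By a \emph{section} we mean a continuous right inverse of $p$ on an open subset of $\cc$.

\begin{lemma}
The space $X$ is Hausdorff and second countable, and $p:X\to\cc$ is a local homeomorphism.
\end{lemma}

\begin{proof}
Each box $W\times Y$ defines a section $\tau(z)=[z,J]$ on $W$, independent of $J\in Y$ by (R1). Let $\tau'$ be the section defined by another box $W'\times Y'$. By (R2), $\tau$ and $\tau'$ agree either nowhere or everywhere in the convex set $W\cap W'$. Hence the preimage of $\tau(W)$ in $\widehat\Omega$ meets every box in an open set, and $\tau(W)$ is open. Thus $p$ is a local homeomorphism. The same alternative shows that distinct points of a fiber of $p$ have disjoint neighborhoods. Finally, countably many boxes cover $\widehat\Omega$.
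\end{proof}

Therefore $X$ is a (possibly disconnected) Riemann surface with local coordinate $p$, and $\sigma$ is antiholomorphic. No component of $X$ is compact, since $p$ is open. Two sections on a connected set that agree at one point coincide. We regard the germ of a holomorphic function at $\xi\in X$ as a germ at $p(\xi)$.

\begin{definition}
Let $q_0=x_0+Iy_0\in\Omega$. A \emph{lift of radius $R$} is a section $\tau$ on $D(q_0,R)$ such that $\tau(z_0)=[z_0,I]$ and $\tau(\bar z)=\sigma(\tau(z))$. We denote by $\rho(q_0)$ the supremum of the radii of all lifts.
\end{definition}

If $y_0=0$, the choice of $I$ is immaterial by (R1). A lift of given radius is unique, because each component of $D(q_0,R)$ contains $z_0$ or $\bar z_0$. Hence the lifts glue to a lift $\tau$ of radius $\rho(q_0)$, and we define
$$V(q_0)=\{z_J\in\Omega:\ z\in D(q_0,\rho(q_0)),\ [z,J]=\tau(z)\}.$$

\begin{lemma}\label{lift}
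If $U(q_0,R)\cap\{x+Iy:y\ge0\}\subseteq\Omega$, then $\rho(q_0)\ge R$. In particular, $\rho(q_0)>0$. The set $V(q_0)$ contains $q_0$ and is a union of components of $\Omega\cap U(q_0,\rho(q_0))$.
\end{lemma}

\begin{proof}
For $z\in D(q_0,R)$, set $\tau(z)=[z,I]$ if $\mathrm{Im}\,z\ge0$ and $\tau(z)=[z,-I]$ if $\mathrm{Im}\,z\le0$. The two definitions agree on $\rr$ by (R1), and they give a lift. The hypothesis holds for small $R$, because $|z-z_0|^2\le|\Delta(z)|$ when $\mathrm{Im}\,z\ge0$.

Now let $\tau$ be the lift on $D=D(q_0,\rho(q_0))$. The set $\tau(D)$ is $\sigma$-invariant, and it is open and closed in $p^{-1}(D)$. The map $(z,J)\mapsto z_J$ from $\cc\times\s$ onto $\hh$ is proper, hence a quotient map. Its fibers are the pairs $\{(z,J),(\bar z,-J)\}$ with $z\notin\rr$ and the sets $\{x\}\times\s$ with $x\in\rr$. The preimages in $\widehat\Omega$ of $\tau(D)$ and of $p^{-1}(D)\setminus\tau(D)$ are open and are unions of such fibers. Their images, namely $V(q_0)$ and its complement in $\Omega\cap U(q_0,\rho(q_0))$, are therefore open.
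\end{proof}

The next theorem contains the first part of theorem \ref{mainB}.

\begin{theorem}\label{equiv}
For a function $f:\Omega\to\hh$, the following are equivalent.
\begin{enumerate}
\item[(a)] $f\in\A(\Omega)$.
\item[(b)] Each point of $\widehat\Omega$ lies in a box $W\times Y$ on which $f(z_J)=\phi_J(G(z))$ for some holomorphic $G:W\to\hh_\cc$.
\item[(c)] There is a holomorphic $F:X\to\hh_\cc$ such that $F\circ\sigma=\overline F$ and $f(z_J)=\phi_J(F[z,J])$ on $\widehat\Omega$.
\end{enumerate}
If they hold, then the spherical series of $f$ at each $q_0\in\Omega$ has radius at least $\rho(q_0)$ and converges to $f$ in $V(q_0)$.
\end{theorem}

\begin{proof}
Lemma \ref{stem} shows that (a) implies (b).

Assume (b). By remark \ref{two}, the functions $G$ agree wherever their boxes overlap. They define a map $\widehat F:\widehat\Omega\to\hh_\cc$, holomorphic in $z$ and locally independent of $J$. Call $(z,J)$ and $(z,K)$ related if $\widehat F(\cdot,J)$ and $\widehat F(\cdot,K)$ have the same germ at $z$. This equivalence relation obeys (R1), since the germ is locally constant in $J$. It obeys (R2), by the identity principle near the segment. Hence it contains $\sim$, and $\widehat F$ descends to a holomorphic $F$ on $X$. If $G$ represents $f$ on $W\times Y$, then $z\mapsto\overline{G(\bar z)}$ represents it on the image of this box under $(z,J)\mapsto(\bar z,-J)$. Thus $F\circ\sigma=\overline F$, and (c) holds.

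Assume (c), and let $\tau$ be the lift of radius $\rho(q_0)$. Then $F\circ\tau$ is a stem function on $D(q_0,\rho(q_0))$. By lemma \ref{stem}, it induces the sum of a spherical series of radius at least $\rho(q_0)$. At a point $z_J\in V(q_0)$, this sum equals $\phi_J(F(\tau(z)))=\phi_J(F[z,J])=f(z_J)$. Since $V(q_0)$ is a neighborhood of $q_0$, we obtain (a) and the last statement.
\end{proof}

All elements of $\A(\Omega)$ are regular. The converse on speared domains rests on the local extension property proven in \cite{GS1,GhS}; we include the short argument.

\begin{proposition}\label{speared}
Every regular function on $\Omega$ belongs to $\A(\Omega)$ if and only if $\Omega$ is speared.
\end{proposition}

\begin{proof}
If a component of some $\Omega\cap L_I$ misses $\rr$, its characteristic function is regular and discontinuous on $\Omega$, as in the example given in \cite{St}.

Conversely, let $\Omega$ be speared, let $f$ be regular and let $(w,I)\in\widehat\Omega$. There is a connected open set $W$, relatively compact in $\{z:z_I\in\Omega\}$, that contains $w$ and meets $\rr$. Then $W\times Y\subseteq\widehat\Omega$ for some connected open neighborhood $Y$ of $I$. Pick $K\in Y\setminus\{I\}$. By remark \ref{two}, there is a holomorphic $G:W\to\hh_\cc$ with $\phi_I(G(z))=f(z_I)$ and $\phi_K(G(z))=f(z_K)$, and $G=f$ on $W\cap\rr$. For each $J\in Y$, the functions $\phi_J(G(z))$ and $f(z_J)$ are holomorphic with respect to $J$ and agree on $W\cap\rr$. Hence they agree on $W$, and condition (b) of theorem \ref{equiv} holds.
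\end{proof}

Combining the last three results, we get a criterion that is easy to check.

\begin{corollary}\label{half}
Let $f$ be regular on a speared domain $\Omega$, let $q_0=x_0+Iy_0$ and suppose that $U(q_0,R)\cap\{x+Iy:y\ge0\}\subseteq\Omega$. Then the spherical series of $f$ at $q_0$ converges in the whole of $U(q_0,R)$. Its sum equals $f$ in the component of $\Omega\cap U(q_0,R)$ containing $q_0$.
\end{corollary}

\section{Computing the radius of convergence}\label{secradius}

To show that $\rho(q_0)$ and $V(q_0)$ are optimal, we use the classical fact that a Riemann domain over $\cc$ is the domain of existence of a holomorphic function. We derive the form we need from the Weierstrass theorem: on a noncompact Riemann surface, there is a holomorphic function whose zeros, with their orders, are prescribed on a closed discrete set \cite[Theorem 26.5]{Fo}.

\begin{lemma}\label{existence}
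There is a holomorphic $\psi:X\to\cc$ with the following properties.
\begin{itemize}
\item[(i)] The germs of $\psi$ at distinct points of a fiber of $p$ are distinct.
\item[(ii)] Let $g$ be holomorphic on a domain $W\subseteq\cc$. If the germ of $\psi$ at $\xi\in p^{-1}(W)$ is a germ of $g$, then there is a section on $W$ passing through $\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\xi\in X$, consider the largest disk centered at $p(\xi)$ that carries a section through $\xi$. Let $d(\xi)\in(0,+\infty]$ be its radius and $Q(\xi)$ the image of the section. If $\eta\in Q(\xi)$, then $d(\eta)\ge d(\xi)-|p(\eta)-p(\xi)|$. Consequently $\xi\in Q(\eta)$ for $\eta$ close to $\xi$, and $d$ is continuous.

No $Q(\xi)$ is relatively compact. Otherwise $d(\xi)$ would be finite and we would have $d\ge\varepsilon>0$ on $Q(\xi)$. The sections through the points of $Q(\xi)$, on disks of radius $\varepsilon$, would then glue to a section on a larger disk. Indeed, two such disks that meet do so at a point of the convex set $p(Q(\xi))$.

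Let $(\xi_n)_{n\ge1}$ run through a countable dense subset of $X$, taking each value infinitely often. Let $(X_n)$ be an exhaustion of $X$ by compact sets, and choose distinct points $\eta_n\in Q(\xi_n)\setminus X_n$. They form a closed discrete set that meets every component of $X$. Let $\psi$ have a zero of order $n$ at each $\eta_n$, and no other zeros.

The Taylor series of $\psi$ at any $\xi$ has radius exactly $d(\xi)$. If the radius were larger, then by continuity the same would happen at some point of the dense set. The sum of the Taylor series at that point would have infinitely many zeros of finite order in a compact subset of its disk of convergence, which is impossible.

To prove (i), let $Z$ be the set of points $\eta$ that share their germ with some $\eta'\neq\eta$ in the same fiber. For such a pair, $d(\eta)=d(\eta')$ and $Q(\eta)\cap Q(\eta')=\emptyset$, so that $Q(\eta)\subseteq Z$. It follows that $Z$ is open and closed. It contains no $\eta_n$, because the orders of the zeros are distinct. Hence $Z$ is empty.

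To prove (ii), let $Z'$ be the open set of those points of $p^{-1}(W)$ at which the germ of $\psi$ is a germ of $g$. By (i), $p$ is injective on $Z'$. If $\eta\in Z'$ and the disk of radius $\varepsilon$ centered at $p(\eta)$ lies in $W$, then $d(\eta)\ge\varepsilon$ and this disk lies in $p(Z')$. Thus $p(Z')$ is nonempty, open and closed in $W$. The inverse of $p|_{Z'}$ is the desired section.
\end{proof}

\begin{proof}[Proof of theorem \ref{mainB}]
Only the second part remains. With $\psi$ as in the lemma, set
$$\psi^*=\overline{\psi\circ\sigma},\qquad F=\frac{\psi+\psi^*}2+\frac{\psi-\psi^*}{2\iota}\,j.$$
Then $F$ is holomorphic and $F\circ\sigma=\overline F$. For real $x$, the point $[x,J]$ is independent of $J$ and fixed by $\sigma$, so $F[x,J]\in\hh$. Hence $f(z_J)=\phi_J(F[z,J])$ is well defined, and $f\in\A(\Omega)$ by theorem \ref{equiv}. If $\ell:\hh_\cc\to\cc$ is a complex linear map with $\ell(1)=1$ and $\ell(j)=\iota$, then $\ell\circ F=\psi$. In particular, $F$ also has property (i).

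Fix $q_0\in\Omega$, let $\tau$ be the lift of radius $\rho=\rho(q_0)$ and let $r\ge\rho$ be the radius of the spherical series of $f$ at $q_0$. By lemma \ref{stem}, $F\circ\tau$ extends to a stem function $G$ on $D(q_0,r)$. We apply (ii) to $\ell\circ G$ on each component of $D(q_0,r)$, taking $\xi=\tau(z_0)$ if the component contains $z_0$ and $\xi=\tau(\bar z_0)$ otherwise. We obtain a section $\tau'$ on $D(q_0,r)$, and $F\circ\tau'=G$ by the identity principle. The section $z\mapsto\sigma(\tau'(\bar z))$ satisfies the same equation, so it equals $\tau'$ by (i). Thus $\tau'$ is a lift, and $r=\rho$.

Finally, suppose that the series converges to $f$ in an open set $\Omega'\subseteq\Omega$. By lemma \ref{stem}, $\Omega'\subseteq U(q_0,\rho)$. If $z_J\in\Omega'$, then $\phi_K(F[w,K])=\phi_K(F(\tau(w)))$ for all $(w,K)$ in a box around $(z,J)$. By remark \ref{two}, $F$ has the same germ at $[z,J]$ and at $\tau(z)$. By (i), these points coincide, that is, $z_J\in V(q_0)$.
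\end{proof}

If $\Omega$ is symmetric, then $p$ is injective by (R1). In this case $\rho(q_0)$ is the largest $R$ with $U(q_0,R)\subseteq\Omega$, and $V(q_0)$ is the corresponding ball, so we recover the expansion of theorem \ref{old}. Both descriptions fail in general, as shown by the following variant of the counterexample in \cite{DR}.

\begin{example}
Let $\Omega_\pm$ be the half-space $\{\pm\langle q,i\rangle>0\}$ deprived of the points $x+2J$ with $\pm x\ge0$ and $J\in\s$. Then
$$\Omega=\{|\mathrm{Im}\,q|<2\}\cup\Omega_+\cup\Omega_-$$
is a slice domain. The largest ball centered at $q_0=-5$ and contained in $\Omega$ has radius $2$, while lemma \ref{lift} with $I=i$ gives $\rho(q_0)\ge\sqrt{29}$.

Let $G_\pm$ be the branch of $\log(z^2+4)$ on $\cc\setminus\{x+\iota y:\pm x\ge0,\ |y|=2\}$ that is real on $\rr$. The two branches agree for $|y|<2$ and differ by a nonzero constant for $y>2$. Using $G_\pm$ on $\Omega_\pm$, and either of them where $|\mathrm{Im}\,q|<2$, we induce a regular function on $\Omega$. Its series at $q_0$ has radius $\sqrt{29}$, with sum induced by $G_+$. Hence $\rho(q_0)=\sqrt{29}$. The points $-5\pm3i$ both lie in $\Omega\cap U(q_0,\sqrt{29})$, but only $-5+3i$ belongs to $V(q_0)$.
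\end{example}

\section{Extending regular functions}\label{secextension}

The \emph{symmetric completion} of $\Omega$ is the domain $\widetilde\Omega=\bigcup_{x+Jy\in\Omega}(x+y\s)$. Regular functions are known to extend to $\widetilde\Omega$ when $\Omega$ is a simple slice domain \cite{GS1} and, more generally, when it is a hinged domain \cite{GhS}. The extremal function of the previous section provides a condition that is also necessary.

\begin{corollary}
Every $f\in\A(\Omega)$ extends to an element of $\A(\widetilde\Omega)$ if and only if $p:X\to\cc$ is injective, that is, if and only if $(z,J)\sim(z,K)$ whenever $z_J,z_K\in\Omega$. If $\Omega$ is speared, the same condition is necessary and sufficient for all regular functions on $\Omega$ to extend regularly to $\widetilde\Omega$.
\end{corollary}

\begin{proof}
If $p$ is injective and $F$ is as in theorem \ref{equiv}, then $F\circ p^{-1}$ is a stem function on $p(X)$. It induces the desired extension.

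Conversely, suppose that the function $f$ constructed in the proof of theorem \ref{mainB} extends to an element of $\A(\widetilde\Omega)$. Since $\widetilde\Omega$ is symmetric, theorem \ref{equiv} shows that the extension is induced by a stem function $G$ on $p(X)$. By remark \ref{two}, $F=G\circ p$. Property (i) then forces $p$ to be injective.

Finally, if $\Omega$ is speared, then $\widetilde\Omega$ is a symmetric domain meeting $\rr$, hence a slice domain. Thus proposition \ref{speared} applies to both $\Omega$ and $\widetilde\Omega$.
\end{proof}

\end{document}
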